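\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Alt}{Alt}
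\DeclareMathOperator{\GL}{GL}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{On the monodromy group of the additive middle convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the monodromy of the additive middle convolution of two irreducible local systems with singularities in general position. If both have at least two finite singularities and one has sufficiently many, then the monodromy group of each constituent contains $\mathrm{SL}$, $\mathrm{Sp}$ or $\mathrm{SO}$. The ranks and local monodromies are arbitrary, and the required number of singularities is an absolute constant.
\end{abstract}

\maketitle

\section*{Introduction}

The middle convolution $V\star L$ of two local systems on punctured affine lines has as its fibre at $t$ the parabolic cohomology of $V(x)\otimes L(t-x)$. Its Hodge data were computed by Dettweiler and Sabbah \cite{DS} for a Kummer sheaf $L$, and by Dettweiler and Reiter \cite{DR} in general. Applications to motives and Galois groups also require its monodromy group, which gives a lower bound for generic Mumford--Tate groups and Galois images.

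This group is usually found by means of a pseudo-reflection, as in the theorems of Deligne \cite[4.4]{De} and of Beukers and Heckman \cite{BH}, or by computing with matrices \cite{DR2}. But the vanishing cycles of $V\star L$ are tensor products, so in general no pseudo-reflection is available. Other methods need an element $T$ with $\rk(T-1)$ at most about the square root of the rank \cite{GS}, or purity and several parameters \cite{K3}, or a genus or number of branch points which grows with the rank \cite{LLS}.

Our aim is a theorem without any assumption on ranks or local monodromy. Let $V$ and $L$ be irreducible, with finite singularities $x_1,\dots,x_r$ and $y_1,\dots,y_s$. Suppose that $r\geq2$ and that the sums $x_i+y_j$ are distinct. Let $W$ be an irreducible constituent of $V\star L$, and let $G$ be the Zariski closure of its monodromy group. We prove:
\begin{itemize}
\item if $s\geq3$, then $G$ is primitive (Theorem~\ref{prim});
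\item if $s\geq9$, then $G$ is finite modulo scalars or contains $\mathrm{SL}(W)$, $\mathrm{Sp}(W)$ or $\mathrm{SO}(W)$ (Theorem~\ref{big});
\item if $s\geq s_0$, where $s_0$ is an absolute constant, then the finite case does not occur (Theorem~\ref{finite}).
\end{itemize}
Neither $r\geq2$ nor the condition on the sums can be dropped (Remark~\ref{sharp}).

In Section~\ref{secvan} we derive some properties of the vanishing cycles from the Thom--Sebastiani formula, whose matrix form goes back to Gabrielov \cite{Ga}. We also show that $W=V\star L$ apart from one explicit exception.

Section~\ref{secloc} contains the main idea. Let $T$ be a local monodromy of $W$. Its trivial Jordan blocks of size one form a summand of the fibre of a \emph{multiplicative} convolution of translates of $V$ and $L$. This yields a decomposition $W=W_1\oplus W_2$ and two subgroups of $G$, each acting trivially on one summand and without invariants on the other. Consequently the involution defined by this decomposition preserves every $G$-submodule of $\End(W)$.

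In Section~\ref{secprim} we deduce that $W$ is neither induced nor a tensor product. In Section~\ref{secinf} the involution makes the Lie algebra of $G$ into a symmetric pair, which we identify by a direct computation.

Finite groups are excluded in Section~\ref{secfin}, where we also give applications. This is the only place where the classification of finite simple groups is used. We do not make $s_0$ explicit, and we do not know whether finite groups occur for $s\geq 9$.

\section{Preliminary results}\label{secprel}

All sheaves have complex coefficients. We identify an irreducible local system with its minimal extension. A perverse sheaf on $\GG_a$ or $\GG_m$ is \emph{negligible} if it is a shifted local system on the whole group. We use the following facts, see \cite[2.6--2.8]{K2}, \cite[Ch.~12]{K1}, \cite{GL} and \cite{Kr}.

\begin{prop}\label{tann}
On $\GG_a$ and on $\GG_m$, the perverse sheaves modulo negligible ones form a neutral Tannakian category under convolution. It is equivalent to the category of perverse sheaves without negligible subobjects or quotients, equipped with the middle convolution. The singularities of a convolution are among the sums, resp.\ products, of the singularities of the factors. Those of the Tannakian dual $M^\vee$ are the inverses in the group of those of $M$.
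\end{prop}

In particular, the middle convolution of two simple non-negligible objects is semisimple and has no negligible constituent. Its generic stalk is the parabolic cohomology $H^1(\PP^1,j_*(\,\cdot\,))$ of the corresponding tensor product. We write $\star$ for the additive and $*$ for the multiplicative middle convolution, and $L_\chi$ for the Kummer sheaf with monodromy $\chi\neq1$.

Let $M$ be a perverse sheaf on $\mathbb{A}^1$ with real singularities $z_1<\dots<z_m$ and generic stalk $W$. Let $\Phi_a$ be its space of vanishing cycles at $z_a$, with the usual maps $u_a:W\to\Phi_a$ and $v_a:\Phi_a\to W$. The \emph{standard generators} of the monodromy are $T_a=1-v_au_a$. For a minimal extension, $u_a$ is surjective and $v_a$ is injective.

The \emph{quiver} of $M$ is the graded space $\Phi=\bigoplus_a\Phi_a$ with the endomorphism $Q=(u_av_b)_{a,b}$. A \emph{subquiver} is a graded $Q$-stable subspace. Subquivers correspond to the subobjects of $M$ modulo negligible sheaves \cite{GMV}. Write
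\[ Q=A-B, \]
where $A$ is block upper triangular with identity blocks on the diagonal and $B$ is block lower triangular. The blocks $\mu_a=B_{aa}=1-u_av_a$ are invertible. By a theorem of Malgrange, in the form given in \cite[\S5]{DHMS}, $A$ and $B$ are the Stokes matrices of the Fourier transform of $M$. The Fourier transform turns convolution into tensor product, which gives the Thom--Sebastiani formula:

\begin{prop}\label{TS}
Let $V$ and $L$ have real singularities with pairwise distinct sums, and quivers $(\Phi,A-B)$ and $(\Psi,A'-B')$. Then $V\star L$ has the quiver
\[ (\Phi\otimes\Psi,\ A\otimes A'-B\otimes B'). \]
\end{prop}

\begin{ass}\label{ass}
From now on, $V$ and $L$ are irreducible local systems on $\CC\setminus\{x_1,\dots,x_r\}$ and $\CC\setminus\{y_1,\dots,y_s\}$, with nontrivial local monodromy at each of these points. We assume that $r\geq2$, that $s\geq3$, and that the $rs$ sums $x_i+y_j$ are distinct. The vanishing cycles are denoted by $\Phi_i$ and $\Psi_j$, and their dimensions by $\varphi_i$ and $\psi_j$.
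\end{ass}

We will move the singularities. Let $\cX$ be the universal cover of the product of the configuration spaces of $r$ and of $s$ ordered points in $\CC$. It is contractible, so $V$ and $L$ deform to irreducible local systems $V_p$ and $L_p$ for $p\in\cX$. In $\cX\times\CC$ consider the divisors
\[ D_{ij}=\{t=x_i+y_j\}\simeq\cX, \]
and let $\cU$ be the complement of their union. Put
\[ \cF_{p,t}=j_*\bigl(V_p(x)\otimes L_p(t-x)\bigr). \]
The spaces $H^1(\PP^1,\cF_{p,t})$ form a local system $\cK$ on $\cU$. The monodromy along a meridian of $D_{ij}$ is called a \emph{local monodromy of type} $(i,j)$. We call $i$ its row and $j$ its column. Local monodromies of the same type are conjugate.

\begin{lemma}\label{line}
If the sums $x_i+y_j$ are distinct at $p$, then the fundamental group of $\cU\cap(\{p\}\times\CC)$ maps onto $\pi_1(\cU)$.
\end{lemma}

\begin{proof}
Over the locus where the sums are distinct, $\cU\to\cX$ is a fibration. Its total space is the complement of a divisor in $\cU$. Hence the image of the fundamental group of the fibre is normal in $\pi_1(\cU)$. It contains a meridian of each $D_{ij}$, and these generate $\pi_1(\cU)$ as a normal subgroup because $\cX\times\CC$ is simply connected.
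\end{proof}

Thus $V\star L$ and $\cK$ have the same constituents and the same monodromy group, and we may replace $(V,L)$ by any such $(V_p,L_p)$. In particular, we may take the singularities to be real and in any prescribed order.

\begin{defn}
Two automorphisms $g,h$ of a vector space are \emph{disjoint} if
\[ (g-1)(h-1)=(h-1)(g-1)=0. \]
A closed subgroup of $\GL(W)$ is \emph{big} if the derived algebra of its Lie algebra is $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$.
\end{defn}

The elements disjoint from $g$ are those which act trivially on $\im(g-1)$ and on the quotient by $\ker(g-1)$. They form a closed normal subgroup of the centralizer of $g$.

\section{Vanishing cycles of the middle convolution}\label{secvan}

Let the singularities be real, with $x_1<\dots<x_r$ and $y_1<\dots<y_s$. Let $T_{ij}=1-v_{ij}u_{ij}$ be the standard generators for $V\star L$. By Proposition~\ref{TS},
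\[ Q_{kl,ij}:=u_{kl}v_{ij}=A_{ki}\otimes A'_{lj}-B_{ki}\otimes B'_{lj}. \]

\begin{prop}\label{quiver}
\begin{enumerate}
\item If $(i-k)(j-l)<0$, then $T_{ij}$ and $T_{kl}$ are disjoint.
\item Fix $i$, and let $S_j\subset\Phi_i\otimes\Psi_j$ be subspaces with $Q_{il,ij}S_j\subset S_l$ for all $j,l$. Then $\dim S_j=d\,\psi_j$ with $d$ independent of $j$. The analogous statement holds for columns.
\item For each $i$, the map $\sum_jv_{ij}$ is injective on $\Phi_i\otimes\Psi$.
\item Let $E\subset\Phi_i\otimes\Psi_j$ be stable under $Q_{ij,ij}$ and killed by $Q_{kj,ij}$ for all $k\neq i$. Then $E=0$.
\end{enumerate}
\end{prop}

\begin{proof}
In the situation of (i), both $Q_{kl,ij}$ and $Q_{ij,kl}$ vanish by triangularity.

The blocks in (ii) are those of $1\otimes A'-\mu_i\otimes B'$. A $\mu_i$-stable full flag in $\Phi_i$ filters this quiver with quotients $(\Psi,A'-\chi B')$, where $\chi$ is an eigenvalue of $\mu_i$. These have the same subquivers as $(\Psi,A'-B')$, so they are simple. This gives (ii).

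Let $Z\subset\Phi_i$ be the common kernel of the blocks $A_{ki}$ and $B_{ki}$ for $k\neq i$. A $\mu_i$-stable subspace of $Z$ is a subquiver of the quiver of $V$. It is proper because $r\geq2$, so it is zero.

Let $w\in\Phi_i\otimes\Psi$ lie in the kernel of the map in (iii). Then $Qw=0$. Since $A'$ and $B'$ are invertible, the components of this equation in the rows $k\neq i$ give $w\in Z\otimes\Psi$. The component in row $i$ gives
\[ (\mu_i\otimes1)w=(1\otimes B'^{-1}A')w. \]
So the smallest subspace $Z_0\subset Z$ with $w\in Z_0\otimes\Psi$ is $\mu_i$-stable, and $w=0$.

In (iv) we likewise have $E\subset Z\otimes\Psi_j$. As $E$ is stable under $\mu_i\otimes\mu'_j$, the smallest $Z_0$ with $E\subset Z_0\otimes\Psi_j$ is $\mu_i$-stable. Hence $E=0$.
\end{proof}

\begin{cor}\label{ranks}
\begin{enumerate}
\item The sheaf $V\star L$ is a direct sum of minimal extensions of irreducible local systems. A local monodromy $T$ of type $(k,l)$ satisfies $\rk(T-1)=\varphi_k\psi_l$ on $V\star L$.
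\item On a constituent of rank $n$ one has
\[ 0<\rk(T-1)\leq\frac{\psi_l}{\psi_1+\dots+\psi_s}\,n. \]
In particular $n\geq s$.
\item The sheaf $V\star L$ is irreducible unless there is a $\chi\neq1$ with $V\star L_\chi\simeq V$ and $L\star L_\chi\simeq L$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{quiver}(ii), a nonzero subquiver has nonzero components $S_{kl}$ for all $(k,l)$. Hence the semisimple sheaf $V\star L$ has no punctual constituent, which proves (i). For the subquiver of a constituent we have $\rk(T-1)=\dim S_{kl}=d_k\psi_l$. By Proposition~\ref{quiver}(iii), $n\geq d_k\sum_j\psi_j$. This proves (ii).

For (iii), use $\End(V\star L)=\Hom(V\star V^\vee,L\star L^\vee)$. Since the sums are distinct, a common constituent of $V\star V^\vee$ and $L\star L^\vee$ is singular only at $0$. It is therefore the unit object $\delta_0$, which occurs once in each, or some $L_\chi$. Finally, $L_\chi$ occurs in $V\star V^\vee$ if and only if $V\star L_\chi\simeq V$, and similarly for $L$.
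\end{proof}

We fix a constituent of $V\star L$ for the rest of the paper. We denote its stalk by $W$, its rank by $n$, and the Zariski closure of its monodromy group by $G\subset\GL(W)$. This group is irreducible, hence reductive.

\section{Local monodromy and the multiplicative convolution}\label{secloc}

For $T\in\GL(W)$ put
\[ W_T=\ker(T-1)\big/\bigl(\ker(T-1)\cap\im(T-1)\bigr). \]
Its dimension is the number of Jordan blocks of $T$ of size one with eigenvalue $1$.

\begin{thm}\label{local}
Let $T\in G$ be a local monodromy of type $(i,j)$. There is a subgroup $H\subset G$, consisting of elements disjoint from $T$, with the following properties.
\begin{enumerate}
\item The $H$-module $W_T$ is semisimple.
\item For every simple constituent $C$ of $W_T$ and every $l\neq j$, the group $H$ contains a local monodromy in column $l$ which acts nontrivially on $C$.
\item If $\dim C=1$, there are $h,h'\in H$, both nontrivial on $C$, which are either disjoint or satisfy $\im(h-1)\cap\im(h'-1)=0$ in $W$.
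\end{enumerate}
\end{thm}

The proof uses two lemmata. The divisors passing through a given point of $\cX\times\CC$ lie in different rows and columns, and they cross normally.

\begin{lemma}\label{var}
Let $(p,t)\in\cU$ be close to a given point of $D_{ij}$, and put $\cF=\cF_{p,t}$. Let $\Delta$ be a small disc containing $x_i$ and $t-y_j$ and no other singularity. Let $T$ be the monodromy of $\cK$ along a small meridian of $D_{ij}$. Then
\begin{align*}
\ker(T-1)&=\ker\bigl(H^1(\PP^1,\cF)\to H^1(\overline\Delta,\cF)\bigr),\\
\im(T-1)&=\im\bigl(H^1_c(\Delta,\cF)\to H^1(\PP^1,\cF)\bigr).
\end{align*}
In particular, small meridians of two divisors through the same point have disjoint monodromies.
\end{lemma}

\begin{proof}
The meridian is obtained by turning $x_i$ around $t-y_j$ while all other points stay fixed. So $T$ comes from an automorphism of $(\PP^1,\cF)$ with compact support in $\Delta$. Hence $T-1$ factors through the variation map $H^1(\overline\Delta,\cF)\to H^1_c(\Delta,\cF)$.

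Let $a,b$ be the ranks of $V,L$, and put $a'=a-\varphi_i$ and $b'=b-\psi_j$. On $\overline\Delta$ we have $h^0(\cF)=a'b'$ and $\chi(\cF)=a'b+ab'-ab$. Thus $h^1(\cF)=\varphi_i\psi_j$, and by duality $H^1_c(\Delta,\cF)$ has the same dimension. This is also the rank of $T-1$, by Corollary~\ref{ranks}(i), and both formulas follow.

The last assertion holds because the discs belonging to the two divisors do not meet.
\end{proof}

Consider the following simple non-negligible perverse sheaves on $\GG_m$:
\[ V'(\xi)=V_p(x_i+\xi),\qquad L'(\eta)=L_p(y_j-1/\eta). \]
Their singularities are $\xi_k=x_k-x_i$ for $k\neq i$, and $\eta_l=1/(y_j-y_l)$ for $l\neq j$.

\begin{lemma}\label{support}
Suppose that the products $\xi_k\eta_l$ are distinct. Then for each constituent $C$ of $V'*L'$ and each $l\neq j$ there is a $k\neq i$ such that $C$ is singular at $\xi_k\eta_l$.
\end{lemma}

\begin{proof}
By adjunction, $L'$ is a constituent of $C*V'^\vee$. Hence $\eta_l=c/\xi_k$ for some $k$ and some singularity $c$ of $C$.
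\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $D=D_{ij}$, and let $D^\circ\subset D$ be the complement of the other divisors. By means of the coordinate $t-x_i-y_j$, a thin punctured tubular neighbourhood of $D^\circ$ in $\cU$ has fundamental group $\pi_1(D^\circ)\times\ZZ$. We may assume that $T$ is the image of the generator of $\ZZ$. Let $H$ be the image of $\pi_1(D^\circ)$.

Since $D$ is simply connected, $H$ is generated by the meridians of the components of $D\cap D_{kl}$, where $k\neq i$ and $l\neq j$. These are local monodromies of type $(k,l)$. By Lemma~\ref{var} they are disjoint from $T$, and therefore so are all elements of $H$.

We identify $D$ with $\cX$. The components of $D\cap D_{kl}$ are described by the functions
\[ \theta_{kl}=\log(x_k-x_i)-\log(y_j-y_l) \]
on $\cX$, since $D\cap D_{kl}=\{\theta_{kl}\in2\pi\sqrt{-1}\,\ZZ\}$. Let $\tau\in\CC$ act on $\cX$ by $y_l\mapsto y_j+e^\tau(y_l-y_j)$. This replaces $\theta_{kl}$ by $\theta_{kl}-\tau$. So $\cX$ is a trivial $\CC$-bundle, and each level set of $\theta_{kl}$ is a section of it, hence connected.

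Choose $p$ as in Lemma~\ref{support}. The argument of Lemma~\ref{line} shows that the part of the orbit of $p$ lying in $D^\circ$ carries all of $\pi_1(D^\circ)$.

By Lemma~\ref{var} and the long exact cohomology sequences, the space $\cK_T$ formed from the whole stalk of $\cK$ is
\[ \im\bigl(H^1_c(\PP^1\setminus\overline\Delta,\cF)\to H^1(\PP^1\setminus\Delta,\cF)\bigr). \]
This is $H^1(\PP^1,\cF_{q,\,x_i+y_j})$ at the corresponding point $q$ of $D^\circ$. The identification is one of local systems on $D^\circ$. At $q=\tau\cdot p$ the sheaf is
\[ j_*\bigl(V'(\xi)\otimes L'(e^\tau/\xi)\bigr),\qquad\xi=x-x_i. \]
Along the orbit, $W_T$ is therefore a direct summand of the pullback under $\exp$ of the local system underlying $V'*L'$.

This local system is semisimple by Proposition~\ref{tann}. By Clifford's theorem, the pullback of each of its constituents is a sum of translates of one irreducible local system. This proves (i). Lemma~\ref{support} then gives (ii).

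Now let $\dim C=1$. Since $s\geq3$, part (ii) provides components
\[ Z=\{\theta_{kl}=c\},\qquad Z'=\{\theta_{k'l'}=c'\},\qquad l\neq l', \]
all of whose meridians act nontrivially on $C$.

If $k\neq k'$, then by moving $x_k$ and $x_{k'}$ we reach a point of $Z\cap Z'$. Small meridians at this point have disjoint monodromies by Lemma~\ref{var}.

If $k=k'$, wind $y_{l'}$ around $y_j$ and bring it very close to $y_l$, in such a way that $\theta_{kl}-\theta_{kl'}$ is close to $c-c'$. Then there is a small disc in $D$ which meets $Z$ and $Z'$ once each and meets no other component. Push it off $D$. Next move to a real configuration, keeping $|y_l-y_{l'}|$ much smaller than all other distances involved. The disc moves along and becomes a disc in the $t$-line containing only the adjacent singularities $x_k+y_l$ and $x_k+y_{l'}$. Hence there are meridians of $Z$ and $Z'$ whose monodromies $h,h'$ are simultaneously conjugate to the standard generators $T_{kl},T_{kl'}$ of this configuration. Proposition~\ref{quiver}(iii) gives $\im(h-1)\cap\im(h'-1)=0$.
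\end{proof}

\begin{cor}\label{invol}
Let $T$ and $H$ be as in Theorem~\ref{local}, and let $H_1$ be a Levi subgroup of the Zariski closure of $H$. Write $W=W_1\oplus W_2$, where $W_2=W^{H_1}$ and $W_1$ is its $H_1$-stable complement. Let $\sigma$ act as $1$ on $W_1$ and as $-1$ on $W_2$.
\begin{enumerate}
\item The element $T$ is the identity on $W_1$, one has $W_1\simeq W_T$ as $H_1$-modules, and $0<\dim W_2\leq2\rk(T-1)$.
\item Every $G$-submodule of $\End(W)$ is stable under conjugation by $\sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
The elements of $H_1$ are disjoint from $T$. So $T$ preserves $W_2$ and is the identity on $W_1=\sum_{h\in H_1}\im(h-1)$. Thus $W_T=W_1\oplus(W_2)_T$. By Theorem~\ref{local}(i), the closure of $H$ acts on $W_T$ through $H_1$. By Theorem~\ref{local}(ii), it has no invariants there. Hence $(W_2)_T=0$, which gives (i).

The centralizer of $H_1$ in $G$ is reductive. So is the kernel $H_2$ of its action on $W_1$, and $T\in H_2$. A nonzero $H_2$-invariant vector in $W_2$ would split off a trivial summand, contradicting $(W_2)_T=0$.

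It follows that $\Hom(W_1,W_2)\oplus\Hom(W_2,W_1)$ is the sum of those isotypic components of $\End(W)$ under $H_1\times H_2$ on which both factors act nontrivially. The sum of the other components is $\End(W_1)\oplus\End(W_2)$. Every submodule respects this decomposition, which proves (ii).
\end{proof}

\section{Primitivity and tensor indecomposability}\label{secprim}

\begin{thm}\label{prim}
The group $G$ is primitive.
\end{thm}

\begin{proof}
Suppose that $G$ permutes transitively the summands of $W=\bigoplus_aU_a$, and that there are at least two of them. Let $d=\dim U_a$. For a set $O$ of indices put $W(O)=\bigoplus_{a\in O}U_a$.

Let $T$ be a local monodromy and let $O$ be a cycle of $T$ of length $m\geq2$. We claim that every $h\in G$ disjoint from $T$ is the identity on $W(O)$, and that
\begin{equation}\label{cycle}
\rk\bigl((T-1)|_{W(O)}\bigr)\geq(m-1)d+d/2.
\end{equation}

For $a\in O$ and $w\in U_a$ we have $hw-hTw=w-Tw$. Comparing summands, either $hw=w$, or $hw=-Tw$ and $hTw=-w$. Since $h$ commutes with $T$, on $W(O)$ we have either $h=1$, or $h=-T$ and $T^2=1$. In particular, the group $H$ of Theorem~\ref{local} acts on $F=W(O)^T$ through a character with values $\pm1$.

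Suppose that $F$ has nonzero image in $W_T$. Then Theorem~\ref{local}(iii) gives two elements $h,h'$ acting as $-1$ on $F$. These are not disjoint, and $F\subset\im(h-1)\cap\im(h'-1)$, a contradiction.

So $T$ has no trivial Jordan block of size one on $W(O)$. This rules out $T^2=1$ on $W(O)$ and proves the first claim. The generalized $1$-eigenspace of $T$ on $W(O)$ is isomorphic to that of $T^m$ on $U_a$, so its dimension is at most $d$. Hence $\dim F\leq d/2$, which is \eqref{cycle}.

Some type of local monodromy permutes the summands nontrivially. Choose a real configuration in which this type is $(1,s)$, and let $O$ be a nontrivial cycle of $T_{1s}$. Let $O'\supset O$ be the orbit under $\langle T_{11},\dots,T_{1s}\rangle$.

By Proposition~\ref{quiver}(ii), applied to the spaces $u_{1l}W(O')$, the subspaces $(T_{1l}-1)W(O')$ of $W(O')$ are all nonzero. By Proposition~\ref{quiver}(iii) they are independent. Let $c$ be the total number of nontrivial cycles of the $T_{1l}$ on $O'$. By transitivity, the lengths $m$ of these cycles satisfy $\sum(m-1)\geq|O'|-1$. So \eqref{cycle} gives
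\[ |O'|\,d\ \geq\ \sum_l\rk\bigl((T_{1l}-1)|_{W(O')}\bigr)\ \geq\ (|O'|-1)\,d+cd/2. \]
Thus $c\leq2$. Since $s\geq3$, some $T_{1l}$ has no nontrivial cycle on $O'$, and it makes the second inequality strict. Therefore $c=1$ and $O'=O$.

Now $E=u_{11}W(O)$ is nonzero and stable under $Q_{11,11}$, and $v_{11}E\subset W(O)$. For $k>1$, the generator $T_{k1}$ is disjoint from $T_{1s}$ by Proposition~\ref{quiver}(i). So it is the identity on $W(O)$, and $Q_{k1,11}E=0$. This contradicts Proposition~\ref{quiver}(iv).
\end{proof}

\begin{ass}\label{small}
From now on let $s\geq9$. Let $j$ and $l$ be two different columns such that $\psi_j\leq\psi_l$ are the two smallest of the numbers $\psi_1,\dots,\psi_s$. We fix a local monodromy $T$ in column $j$, and we take $H$, $H_1$, $W_1$, $W_2$ and $\sigma$ as in Corollary~\ref{invol}.
\end{ass}

By Corollary~\ref{ranks}(ii) we have $\rk(T-1)\leq n/s$, and every local monodromy $h$ in column $l$ has $\rk(h-1)\leq n/(s-1)$. By Theorem~\ref{local}(ii), some such $h\in H$ is nontrivial on $W_T$. Let $h_1$ be its component in $H_1$. Then
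\begin{equation}\label{sizes}
0<\dim W_2\leq2n/9,\qquad0<\rk(h_1-1)\leq n/8.
\end{equation}

\begin{thm}\label{tensor}
There is no decomposition $W=E_1\otimes\dots\otimes E_m$, with $m\geq2$ and all $\dim E_a\geq2$, such that $G$ permutes the subalgebras $\End(E_a)$.
\end{thm}

\begin{proof}
Suppose there is one. By Corollary~\ref{invol}(ii), $\sigma$ normalizes $\bigoplus_a\mathfrak{sl}(E_a)$, so it also permutes the factors.

Let $g$ be an element which moves the factor $E_a$, and let $x\in\End(E_a)$ have distinct eigenvalues. Then $gxg^{-1}-x$ has rank $n(1-1/\dim E_a)\geq n/2$. Its rank is also at most $2\rk(g-1)$, so $\rk(g-1)\geq n/4$. By \eqref{sizes}, both $\sigma$ and $h_1$ therefore preserve all factors. Write $\sigma=\bigotimes_a\sigma_a$ with $\sigma_a^2=1$.

Suppose that two of the $\sigma_a$ are non-scalar. Then we can write $W=E\otimes F$ and $\sigma=\sigma_E\otimes\sigma_F$, with nonzero eigenspaces $E_\pm$ and $F_\pm$. The element $h_1=h_E\otimes h_F$ is the identity on
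\[ W_2=(E_+\otimes F_-)\oplus(E_-\otimes F_+). \]
So $h_E$ is a scalar $\alpha_\pm$ on $E_\pm$, and $h_F$ is $\alpha_\mp^{-1}$ on $F_\pm$. The eigenvalues of $h_1$ on $W_1$ are then $(\alpha_+/\alpha_-)^{\pm1}$. Hence $h_1-1$ is zero or invertible on $W_1$, contradicting \eqref{sizes}.

So we may assume that only $\sigma_1$ is non-scalar. Put $F=E_2\otimes\dots\otimes E_m$. We claim that an element $g\in G$ which is the identity on a nonzero subspace $E'\otimes F$ lies in $\GL(E_1)\otimes1$. Indeed, let $b\geq2$ and let $x\in\End(E_b)$ be non-scalar. The element $gxg^{-1}$ lies in some $\End(E_{b'})$ and agrees with $x$ on $E'\otimes F$. It therefore does not commute with $\End(E_b)$. Hence $b'=b$ and $gxg^{-1}=x$, proving the claim.

The claim applies to $T$, which is the identity on $W_1$. Then $\im(T-1)$ has the form $E'\otimes F$, so the claim applies to every element disjoint from $T$. This step can be repeated.

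By Proposition~\ref{quiver}(i), applied after reordering the singularities, a local monodromy is disjoint from some local monodromy of any given type in a different row and column. Since $r\geq2$ and $s\geq3$, such steps connect all types. Thus $\GL(E_1)\otimes1$ contains a local monodromy of each type. Their conjugates generate a dense subgroup of $G$, so $G$ preserves every factor. But then these conjugates also lie in $\GL(E_1)\otimes1$, contradicting the irreducibility of $W$.
\end{proof}

\section{Infinite monodromy groups}\label{secinf}

We use two standard results. The first is due to Kostant \cite[Thm.~1.2]{K1}: an irreducible semisimple Lie subalgebra of $\End(W)$ which contains $\mathrm{diag}(1,-1,0,\dots,0)$ is $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$.

The second concerns the eigenspace decomposition $\fg=\fk\oplus\fp$ of a nontrivial involution of a complex simple Lie algebra \cite[Ch.~VIII, X]{He}. The algebra $\fk$ is reductive, and $\fp$ generates $\fg$. The $\fk$-module $\fp$ is either irreducible or the sum of two non-isomorphic irreducible modules which are dual under the Killing form.

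\begin{thm}\label{big}
If $s\geq9$, then $G$ is finite modulo scalars or big.
\end{thm}

\begin{proof}
Suppose that $G^\circ$ is not scalar. By Theorem~\ref{prim}, $W$ is isotypic under $G^\circ$. So the derived algebra $\fg$ of $\Lie G$ is nonzero, and $W$ is the tensor product of a multiplicity space and of irreducible modules for the simple ideals of $\fg$. By Theorem~\ref{tensor}, $\fg$ is simple and acts irreducibly.

By Corollary~\ref{invol}(ii) we have $\fg=\fk\oplus\fp$, where $\fk$ preserves $W_1$ and $W_2$ and $\fp$ exchanges them. The subspace $W_2+\fp W_2$ is $\fg$-stable, so $W_1=\fp W_2$.

Let $N\supset H_1$ be the group of elements of $G$ which preserve $W_1$ and are the identity on $W_2$. It is normal in the centralizer of $\sigma$ in $G$, whose Lie algebra is $\fk$ up to scalars. Hence $N$ is reductive, and $\fk$ preserves the $N$-isotypic components of $W$ and of $\fp$.

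It follows that the $N$-constituents of $\fp$ are copies of one irreducible module $\rho$ and of its dual $\rho^*$. The same holds for $W_1$, which is a quotient of $\fp\otimes W_2$. As $h_1$ is nontrivial on $\rho$ and on $\rho^*$, we have $\rk(h_1-1)\geq\dim W_1/\dim\rho$. By \eqref{sizes}, $\dim\rho\geq7$.

We may assume that $\rho$ occurs in $W_1$, with isotypic component $\rho\otimes M$. Since $\fk$ normalizes the image of the group algebra of $N$,
\begin{equation}\label{sum}
\fk\text{ acts on }\rho\otimes M\text{ through }\End(\rho)\otimes1+1\otimes\End(M).
\end{equation}
Let $\alpha:\rho\to\fp$ and $\beta:\rho^*\to\fp$ run through the $N$-linear maps. Their images span $\fp$. By Schur's lemma there are maps $a_\alpha:W_2\to M$ and $b_\beta:M\to W_2$ with
\[ \alpha(e)w=e\otimes a_\alpha w,\qquad\beta(f)(e\otimes m)=f(e)\,b_\beta m \]
for $e\in\rho$, $f\in\rho^*$, $w\in W_2$ and $m\in M$. We show that all $a_\alpha b_\beta$ are scalars.

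First let $\rho\not\simeq\rho^*$. Then $\alpha(e)$ kills $\rho\otimes M$, so $[\alpha(e),\beta(f)]$ acts on this space as $(e\otimes f)\otimes a_\alpha b_\beta$. By \eqref{sum}, $a_\alpha b_\beta$ is a scalar. Moreover, the vector
\[ [\beta'(f'),\beta(f)](e\otimes m)=f(e)\,\beta'(f')b_\beta m-f'(e)\,\beta(f)b_{\beta'}m \]
lies in the isotypic components of both $\rho$ and $\rho^*$, so it is zero. Choosing $e$ and $f$ with $f(e)\neq0=f'(e)$ gives $\beta'(f')b_\beta=0$.

Now let $\rho\simeq\rho^*$, and identify the two by an invariant form. Then $[\alpha(e),\beta(f)]$ acts on $\rho\otimes M$ as
\[ (e\otimes f)\otimes a_\alpha b_\beta-(f\otimes e)\otimes a_\beta b_\alpha. \]
For independent $e,f$, the endomorphisms $e\otimes f$, $f\otimes e$ and $1$ of $\rho$ are independent, since $\dim\rho\geq3$. So $a_\alpha b_\beta$ is again a scalar by \eqref{sum}.

In both cases, for $0\neq m\in M$ the subspace
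\[ (\rho\otimes m)+\sum_\beta\CC\,b_\beta m \]
is stable under $\fp$, hence equal to $W$. Therefore $W_1=\rho$. As $\fp W_2\neq0$, we can choose $\alpha$ and $\beta$ with $a_\alpha b_\beta\neq0$.

The restriction of $[\alpha(e),\beta(f)]$ to $W_2$ is an $N$-invariant bilinear function of $(e,f)$. So it vanishes when $f(e)=0$, and these commutators lie in $\Lie N$. If $\rho\not\simeq\rho^*$, their restrictions to $\rho$ span $\mathfrak{sl}(\rho)$. If $\rho\simeq\rho^*$, they span a nonzero subspace of $\mathfrak{so}(\rho)$ or $\mathfrak{sp}(\rho)$. By the formula above, this subspace is invariant under all isometries of $\rho$, so it is the whole algebra.

Thus $\fg$ contains $\mathrm{diag}(1,-1,0,\dots,0)$, and Kostant's theorem applies.
\end{proof}

The Hodge numbers in the following statement are given by the formulas of \cite{DR}.

\begin{cor}
Let $s\geq9$, and let $V$ and $L$ underlie polarized complex variations of Hodge structure. If $V\star L$ is irreducible and has at least two nonzero Hodge numbers, then its monodromy group is big.
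\end{cor}

\begin{proof}
If $G$ is finite modulo scalars, then $\End(V\star L)$ becomes constant on a finite cover. By the theorem of the fixed part, its Higgs field vanishes, and so does that of $V\star L$. The Hodge bundles are then flat. By irreducibility, only one of them is nonzero.
\end{proof}

\section{Finite monodromy groups}\label{secfin}

Besides the classification of finite simple groups we use two results.

By Gluck \cite{Gl}, for all but finitely many quasi-simple groups $S$ of Lie type one has $|\chi(x)|\leq\frac{19}{20}\chi(1)$ for every nontrivial irreducible character $\chi$ and every non-central $x\in S$.

By Liebeck and Shalev \cite[Thm.~1.1]{LS}, there is a constant $c_0$ such that a normal subset $R\neq\emptyset,\{1\}$ of a non-abelian finite simple group $S$ satisfies $R^k=S$ for $k\geq c_0\log|S|/\log|R|$. A fixed-point-free permutation of $k$ letters has a centralizer of order at most $k^{k/2}$. So their theorem has the following consequence, with an absolute constant $c$:
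\begin{equation}\label{LS}
\parbox{0.82\textwidth}{If $g$ is a permutation, $\supp g\subset\Omega$ and $5\leq|\Omega|\leq10\,|\supp g|$, then every element of $\Alt(\Omega)$ is a product of at most $c$ conjugates of $g^{\pm1}$ under $\Alt(\Omega)$.}
\end{equation}

\begin{thm}\label{finite}
There is an absolute constant $s_0$ such that $G$ is big whenever $s\geq s_0$.
\end{thm}

\begin{proof}
Let $s$ be large. By Theorem~\ref{big} we may suppose that $G$ is finite modulo scalars. For $g\in\CC^*G$ put
\[ \ell(g)=\frac1n\min_{\lambda\in\CC}\rk(g-\lambda). \]
This function is subadditive and invariant under conjugation, inversion and scalars. If $g$ has finite order, then $|\tr g|\geq(1-2\ell(g))n$. We have $\ell(T)\leq1/s$.

\emph{Reduction to alternating groups.} Let $S$ be the preimage in $\mathrm{SL}(W)$ of a minimal normal subgroup of $\CC^*G/\CC^*$. By Theorems~\ref{prim} and~\ref{tensor}, $S$ is irreducible, and $S/Z(S)$ is abelian or simple.

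There is a non-scalar $x\in S$ with $\ell(x)\leq2/s$. Indeed, if $T$ acts nontrivially on $S/Z(S)$, we take a commutator with $T$. Otherwise $[T,\cdot\,]$ is a nontrivial character of $S/Z(S)$. Then $S/Z(S)$ is abelian, its commutator pairing is perfect, and $T\in\CC^*S$.

If $S/Z(S)$ is abelian, then $\tr x=0$, a contradiction. So we may replace $S$ by its derived group, which is quasi-simple and contained in $G$. Any finite list of groups is excluded by $n\geq s$, and the remaining groups of Lie type are excluded by Gluck's bound. Hence $S/Z(S)=A_m$ with $m$ large, and $\CC^*G/\CC^*\subset S_m$.

Some $x\in S$ has $|\tr x|\leq1$, hence $\ell(x)\geq1/3$. By \eqref{LS}, every $g\in G$ with $\ell(g)\leq1/(s-1)$ therefore moves fewer than $m/10$ letters. This applies to $T$ and to the local monodromies in column $l$. Put $\Omega=\supp T$. The group $H$ commutes with $T$, so it preserves $\Omega$. Since $T$ is semisimple, $W_T=\ker(T-1)$.

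\emph{First case: some $h\in H$ moves a letter outside $\Omega$.} Let $A\subset S$ be the derived group of the preimage of the alternating group on the complement of $\Omega$. It is quasi-simple and commutes with $T$. Its elements disjoint from $T$ form a normal subgroup which contains the non-central set $[h,A]$. So all of $A$ is disjoint from $T$. In particular $-1\notin A$, and therefore $S=A_m$.

Let $\gamma\in A$ be a $3$-cycle. The same argument, with $(\gamma,T)$ in place of $(T,h)$, shows that $3$-cycles with disjoint supports act on $W$ as disjoint automorphisms.

Let $\lambda$ be a partition of $m$ whose $S_m$-module contains $W$ on restriction to $A_m$. The restriction of this module to $S_3\times S_3$ does not contain $(2,1)\boxtimes(2,1)$. By the Littlewood--Richardson rule, every partition of $6$ contained in $\lambda$ is $(6)$, $(5,1)$ or a conjugate of these. Hence $W$ is the standard module of dimension $m-1$.

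Each $g\in G$ is now a scalar $c_g$ times a permutation. If $\rk(g-1)\leq n/(s-1)$, then the permutation has small support, so $c_g=1$. The projection to $W$ of the indicator function of $\Omega$ spans an $H$-stable line in $W_T$, on which $g\in H$ acts by $c_g$. All local monodromies in $H$ from column $l$ act trivially on this line. This contradicts Theorem~\ref{local}(ii).

\emph{Second case: all elements of $H$ are supported in $\Omega$.} Let $H'\subset H$ be the subgroup of even elements, and put $\varepsilon=c/s$. By \eqref{LS}, with $\Omega$ enlarged to five letters if necessary, we have $\ell\leq\varepsilon$ on $H'$.

So each $h\in H'$ has a unique eigenvalue $\chi(h)$ with $\rk(h-\chi(h))\leq\varepsilon n$, and $\chi$ is a character of $H'$ which is invariant under $H$. The representation $\chi^{-1}\otimes W$ of $H'$ has finite image. Averaging its character shows that the $\chi$-eigenspace of $H'$ has dimension at least $(1-2\varepsilon)n$.

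As $[H:H']\leq2$, this eigenspace is the sum of at most two eigenspaces of $H$. One of them has dimension at least $n/3$, so its character occurs in $W_T$. By Theorem~\ref{local}(ii), this character is nontrivial on some local monodromy $h$ in column $l$. Then $\rk(h-1)\geq n/3$, contradicting $\rk(h-1)\leq n/(s-1)$.
\end{proof}

Since convolution is commutative, either factor may be the one with many singularities. We record two special cases.

\begin{cor}
Let $M$ be an irreducible local system with at least $s_0$ finite singularities. Let $\alpha,\beta\in\CC\setminus\ZZ$, and let $a\neq0$ be different from all differences of these singularities. Then the local system
\[ t\longmapsto H^1\bigl(\PP^1,j_*(M(x)\otimes(t-x)^\alpha(t-x-a)^\beta)\bigr) \]
is irreducible and has big monodromy.
\end{cor}

\begin{proof}
This is the convolution of $M$ with a local system $V$ of rank one with two finite singularities. Convolution with $L_\chi$ multiplies the monodromy on the one-dimensional vanishing cycles of $V$ by $\chi$, so $V\star L_\chi\not\simeq V$. Now apply Corollary~\ref{ranks}(iii) and Theorem~\ref{finite}.
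\end{proof}

\begin{cor}
Let $f$ and $g$ be Galois covers of $\PP^1$ with arbitrary groups, such that the sums of their finite branch points are distinct. Let $V$ and $L$ be irreducible representations of the two groups, ramified at no fewer than $2$ and $s_0$ finite points respectively. Consider the first cohomology of the smooth projective models of the curves $f(x)+g(y)=t$. Then every irreducible constituent of its $V\boxtimes L$-isotypic part has big monodromy.
\end{cor}

\begin{proof}
The multiplicity spaces form the convolution of the local systems attached to the duals of $V$ and $L$. Apply Theorem~\ref{finite}.
\end{proof}

\begin{rem}\label{sharp}
\begin{enumerate}
\item For $r=1$ there is no restriction on $G$, because convolution with a Kummer sheaf is invertible.
\item Without a condition on the sums there is no restriction either. Every non-constant irreducible $M$ occurs in $V\star L$ for each constituent $L$ of $V^\vee\star M$. On the other hand, for given $V$ and $L$ the condition holds after all but finitely many rescalings of $L$.
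\item Some bound on $s$ is needed. Let $V$ and $L$ be the vanishing cohomology of generic Morsifications of $x^3+z^2$ and $y^{s+1}$, so that $r=2$. For $s=2$, the group $G$ is the imprimitive Weyl group of type $D_4$. For $s=3$ and $s=4$, it is the Weyl group of type $E_6$ and $E_8$ respectively.
\end{enumerate}
\end{rem}

\end{document}
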